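# Space-Optimal (Δ+1)-Coloring of Polynomial-Degree Graphs in One Pass

Claude

*Autonomous unpublished manuscript*

## Abstract

We settle the one-pass space complexity of $(\Delta+1)$-coloring for $n$-vertex graphs of polynomial maximum degree. For every fixed $\gamma>0$ and $n^{\gamma}\le\Delta\le n^{1-\gamma}$, the optimal randomized space is $\Theta_\gamma(n\log n)$ bits, with or without edge deletions. The previous upper bound, from palette sparsification, was $O(n\log^3 n)$ bits.

Our algorithm is a linear sketch with polynomial-time decoding. It uses $O(n\log^2 n)$ bits for every $\Delta$, and $O(n\log^2 n/\log\Delta)$ bits once $\Delta\ge\log^{24}n$.

Our lower bound is $\Omega(n\log(n/\Delta))$ bits for $\log^2 n\le\Delta\le n/\log^7 n$. It holds for two-party one-way communication, so it does not charge for storing the output. With interaction, two parties need only $O(n)$ bits.

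## 1 Introduction

A graph of maximum degree $\Delta$ can be colored greedily with $\Delta+1$ colors, but the greedy algorithm needs the neighborhood of each vertex when it colors that vertex. A streaming algorithm sees the edges once, in an arbitrary order, and has room for few of them. Assadi, Chen, and Khanna [3] showed that near-linear space nevertheless suffices. Later work includes other palettes by Alon and Assadi [1], degeneracy coloring by Bera, Chakrabarti, and Ghosh [6], $\Delta$-coloring by Assadi, Kumar, and Mittal [4], and $(\Delta-1)$-coloring by Flin and Halldórsson [8]. Assadi, Chen, and Sun [2] proved that randomization is necessary in near-linear space. We ask how much space the original problem requires, up to constant factors.

**Definition 1 (Streaming $(\Delta+1)$-coloring).** An algorithm receives $n$ and $\Delta$ and then reads, in one pass, a stream of edge updates to an initially empty simple graph on $[n]$. The final graph $G$ has maximum degree at most $\Delta$. The algorithm must output a proper coloring of $G$ with colors from $[\Delta+1]$. The stream is *dynamic* if deletions are allowed, and *insertion-only* otherwise.

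The palette sparsification algorithm of [3] gives each vertex a list of $\Theta(\log n)$ random colors and keeps the edges whose endpoints have intersecting lists. It stores $O(n\log^2 n)$ edges, or $O(n\log^3 n)$ bits, and these uniform lists cannot be made asymptotically shorter [3, 11]. Assadi and Yazdanyar [5] gave a simpler algorithm with lists of unequal lengths and $O(n\log^4 n)$ stored edges; see also McGregor [15]. To our knowledge, $O(n\log^3 n)$ bits has remained the best bound, even for insertion-only streams.

Writing a coloring down takes $n\log(\Delta+1)$ bits, but this is not an information-theoretic lower bound. Flin and Mittal [9] showed that two parties who share the edges can agree on a coloring with $O(n)$ bits of interactive communication. The matching $\Omega(n)$ bound [9] is the best previous lower bound we know of that does not charge for the output. Theorem 2 improves both sides.

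**Theorem 2.** For randomized one-pass $(\Delta+1)$-coloring, the following hold.

1. In dynamic streams, a polynomial-time algorithm with error $O(1/n)$ uses $O(n\log^2 n)$ bits for every $\Delta$, and $O(n\log^2 n/\log\Delta)$ bits for $\Delta\ge\log^{24}n$.
2. For $\log^2 n\le\Delta\le n/\log^7 n$, every algorithm with error at most $1/3$ uses $\Omega(n\log(n/\Delta))$ bits, even in insertion-only streams.

In particular, for fixed $\gamma>0$ and $n^\gamma\le\Delta\le n^{1-\gamma}$, the optimal space is $\Theta_\gamma(n\log n)$ bits in both models.

The algorithm saves a factor of $\log^2 n$ over palette sparsification for all $\Delta=n^{\Omega(1)}$, where it uses $O(n)$ words. Our bounds do not match when $\Delta=n^{o(1)}$. They also do not match when $\Delta=n^{1-o(1)}$, unless the coloring must be held in memory.

| Maximum degree | Upper bound of [3] | Our upper bound | Our lower bound |
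|---|---|---|---|
| $n^\gamma\le\Delta\le n^{1-\gamma}$ | $n\log^3 n$ | $n\log n$ | $n\log n$ |
| $\log^{24}n\le\Delta\le n/\log^7 n$ | $n\log^3 n$ | $n\log^2 n/\log\Delta$ | $n\log(n/\Delta)$ |
| $\log^2 n\le\Delta<\log^{24}n$ | $n\log^3 n$ | $n\log^2 n$ | $n\log n$ |

**Table 1.** Space in bits, up to constant factors.

### 1.1 Technical Overview

**Randomized Algorithm.** As in [5, 9], we color the vertices in a random order, and later vertices receive longer lists. We group the order into layers, where layer $a$ holds a $2^{-a}$ fraction of the vertices. A vertex in layer $a$ may have only about $\Delta/2^a$ free colors, so it needs a list of length about $2^a$. Storing all conflicts of these lists is too expensive. We avoid this in two ways.

First, we predict the conflicts and store only enough to correct the prediction. Let $\zeta_v$ measure how far the neighborhood $N(v)$ is from a clique of size $\Delta$. From $O(\log n)$ parity bits per vertex, in the manner of Kushilevitz, Ostrovsky, and Rabani [13], we compute a *reference set* that differs from $N(v)$ in $O(\zeta_v+1)$ places. One round of random coloring gives $v$ an extra $\Omega(\zeta_v)$ free colors when $\zeta_v$ is large, by the slack argument of Molloy and Reed [16] and Elkin, Pettie, and Su [7]. Thus the less accurate the reference set is, the shorter a list $v$ needs. At the right list length, the prediction has few errors regardless of $\zeta_v$, and a small sparse-recovery sketch corrects them. Sketching the difference between a neighborhood and a nearby set is due to Assadi, Kumar, and Mittal [4], who use it for vertices in almost-cliques. We use it for every vertex, and need no sparse-dense decomposition.

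Second, we let a small fraction of each layer fail, which avoids $\Theta(\log n)$ repetitions. The failed vertices induce a graph of low degree, and we color them from a palette reserved for their layer. For polynomial $\Delta$, constant-size lists suffice here, by a variant of a theorem of Hefetz and Krivelevich [10]. For small $\Delta$, we use a random partition of the palette, as in [6]. Later layers may then use the reserved colors, which is necessary for coloring $(\Delta+1)$-cliques.

**Lower Bound for Randomized Algorithms.** Alice holds a random partition into cliques of size about $0.95\Delta$, and Bob holds a random graph of degree at most $0.05\Delta$. We draw polylogarithmically many inputs for Alice that produce the same message. Bob's coloring is likely to be proper for half of them at once.

If the message is short, these inputs are spread out. Their union then has many edges in almost every vertex set slightly larger than a color class. The method of Kleitman and Winston [12] places each color class in one of a few small containers. The containers barely cover the vertex set, so most vertices have their color forced. There are too few choices of containers for any such forced coloring to avoid Bob's random edges.

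### 1.2 Applications

Given its random choices, our algorithm stores a linear function of the edge set. Hence any number of parties who hold a partition of the edges and share randomness can each send one message to a referee, who outputs a coloring. Each message has the length stated in Theorem 2(1).

For $n^\gamma\le\Delta\le n^{1-\gamma}$, the two-party one-way complexity is therefore $\Theta_\gamma(n\log n)$. Combined with [9], this shows that interaction saves a factor of $\Theta_\gamma(\log n)$.

## 2 Preliminaries

**Notations.** Logarithms are to base two, $q=\Delta+1$, and $n$ is sufficiently large. A *word* has $O(\log n)$ bits. Neighborhoods and degrees refer to the final graph $G=(V,E)$. For a vertex $v$, let $\nu_v\Delta$ be the number of non-adjacent pairs in $N(v)$, and set
$$\zeta_v=\nu_v+\Delta-\deg v .$$

**Concentration.** Fix an integer $\lambda=\Theta(\log n)$ with $e^{-\lambda/10^4}\le n^{-10}$. We use Chernoff bounds for sums $X$ of independent $[0,1]$-valued variables. In particular, if $\mathbb E X\le\mu$, then $X<2\mu+\lambda$ except with probability $n^{-10}$. If moreover $\mu\ge\lambda$, then $X\le2\mu$ except with probability $n^{-10}$.

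**Graph Streams.** The stream is fixed before the algorithm draws its random bits. Our upper bounds count all stored randomness and all memory used after the stream. We use a standard sketch.

**Fact 3 (Sparse recovery).** For every *capacity* $\kappa\ge1$ and $d\le n^2$, there is a randomized linear sketch of $O(\kappa)$ words with the following property. For each fixed $x\in\{-1,0,1\}^d$, except with probability $n^{-10}$, the decoder returns $x$ if $x$ has at most $\kappa$ nonzero entries, and reports failure otherwise. Decoding takes polynomial time and $O(\kappa)$ words.

Indeed, over a prime field of size $\Theta(n^{13})$, store $\sum_i x_i i^j$ for $0\le j<2\kappa$, and store $\sum_i x_iz^i$ for a random $z$. The power sums determine at most one $\kappa$-sparse candidate, which the Berlekamp–Massey algorithm finds [14]. The last sum verifies the candidate.

**Communication Complexity.** In a one-way protocol, Alice and Bob hold disjoint edge sets and share random bits. Alice sends one message, and Bob outputs a coloring of the union. An insertion-only algorithm with $S$ bits of memory gives such a protocol with an $S$-bit message.

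## 3 Randomized Upper Bound

The first part of Theorem 2 is a consequence of the following statement.

**Theorem 4.** Let $t=\log n/\log\Delta$ if $\Delta\ge\log^{24}n$, and let $t=\log n$ otherwise. A polynomial-time algorithm for dynamic streams uses $O(nt)$ words and outputs a proper $(\Delta+1)$-coloring with probability $1-O(1/n)$.

If $\Delta<2000\lambda$, we recover all of $G$ by Fact 3 and color it greedily. Otherwise we use the following parameters.

| Regime | $\Lambda$ | $\ell$ | $r$ |
|---|---|---|---|
| *Low*: $2000\lambda\le\Delta<\log^{24}n$ | $1000\lambda$ | $2\lambda$ | $12$ |
| *High*: $\Delta\ge\log^{24}n$ | $\Delta^{1/3}$ | $\lceil13\sqrt t\,\rceil$ | $12+\lceil2\log\ell\rceil$ |

In both regimes $\Lambda\ge1000\lambda$, $r=O(\ell)$, and $r\ell=O(t)$. Below, $C$ is a sufficiently large absolute constant.

### 3.1 Overview

**Layers and palettes.** Let $h=\lfloor\log(\Delta/\Lambda)\rfloor$ and $\Delta_a=\Delta/2^a$, so that $\Lambda\le\Delta_h<2\Lambda$. Each vertex independently joins layer $V_a$ with probability $2^{-a}$ for $a\in[h]$, and joins $V_{h+1}$ with the remaining probability $2^{-h}$. The algorithm aborts if a layer exceeds twice its expected size. We order the vertices by layer, breaking ties by name.

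For $a\in[h]$, the *reserved palette* $R_a$ is an array of colors with $\ell$ columns and
$$\beta_a=\lfloor\Delta_a/(8\ell)\rfloor\ge\Delta_a/(16\ell)$$
rows. These palettes contain at most $\Delta/8$ colors in total. We choose them pairwise disjoint, among the colors larger than $\Delta/2$. Set $Q_a=[q]\setminus\bigcup_{b\ge a}R_b$ for $a\le h$, and $Q_{h+1}=[q]$.

**Random colors.** Fix a prime $p\in[q,2q]$ and identify $\mathbb F_p$ with $[p]$. Each vertex $v\in V_a$ makes the following independent choices.

1. It draws a uniform *seed* $g(v)\in[10\Delta]$. We call $v$ *active* if $g(v)\le\Delta/2$.
2. If $a\le h$, it draws a *backup list* from $R_a$. In the low regime this is a uniform row. In the high regime it has one independent uniform entry from each column.
3. It draws several *tests*. A test at scale $s<p$ is the set $T=\{x+iy:0\le i<s\}\cap Q_a$ for uniform $x,y\in\mathbb F_p$. A test at scale $s\ge p$ is $T=Q_a$.

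The tests and their capacities are as follows.

- If $a\le h$, there are $r$ tests at each scale $2^0,2^1,\dots,2^{a+16}$, with capacity $\kappa_a=\lceil Ca2^{a/2}\ell\rceil$.
- If $a=h+1$ in the high regime, there are $\lambda$ tests at each power of two up to $8p$, with capacity $\kappa_{h+1}=\lceil C\Lambda\rceil$.
- If $a=h+1$ in the low regime, there is the single test $T=[q]$, with capacity $3\Delta$.

For $u\ne v$, let $P_v(u)$ consist of $g(u)$, the colors in all tests of $u$ if $u$ precedes $v$, and the backup list of $u$ if $u$ is in an earlier layer than $v$. For a test $T$ of $v$, define
$$U(T)=\{u\ne v:P_v(u)\cap T\ne\emptyset\}.$$
This set depends only on the stored random choices.

**Sketches.** During the stream we maintain three things.

1. Each vertex has a $\lambda$-bit *signature*. Section 3.2 uses the signatures to compute a reference set $K_v$ for every $v$.
2. One sketch of capacity $\lceil Cnt\rceil$ records the *base edges*. These are the edges whose endpoints have equal seeds, or lie in the same layer and have intersecting backup lists.
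3. For each test $T$ of each vertex $v$, a sketch with the capacity of $T$ records the indicator vector of $N(v)\cap U(T)$.

To *decode* a test $T$ of $v$, we subtract the sketch of the indicator vector of $K_v\cap U(T)$ and apply Fact 3. The difference has support $D_v\cap U(T)$, where
$$D_v=K_v\,\triangle\,N(v).$$
If the decoder returns this difference, we learn $N(v)\cap U(T)$.

> **Coloring procedure**
>
> 1. Recover the base edges. Give each active vertex $v$ the color $g(v)$, unless a neighbor has the same seed.
> 2. **for** $a=1,\dots,h+1$ **do**
>    - (a) Process the uncolored vertices $v\in V_a$ in order. Look for a test $T$ of $v$ that decodes and contains a color not currently on $N(v)\cap U(T)$. If there is one, give $v$ that color. Otherwise *defer* $v$.
>    - (b) If $a\le h$, color the deferred vertices of $V_a$ from their backup lists (Lemma 14).
> 3. **return** the coloring.

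When $v$ is processed, every colored vertex $u$ has its color in $P_v(u)$. Hence step 2(a) keeps the coloring proper. No color of $R_a$ is used before step 2(b) for layer $a$, so that step needs only the base edges.

The rest of this section constructs the reference sets. The analysis is completed in Appendix A.

### 3.2 The reference sets

Let $\rho$ be the power of two in $(1/(8\Delta),1/(4\Delta)]$. Draw $\lambda$ independent subsets $S_1,\dots,S_\lambda$ of $V$. Each contains every vertex with probability $\rho$, pairwise independently, and is described by $O(1)$ words. The signature of $v$ lists the parities of $|N(v)\cap S_i|$.

Let $\widetilde K_v$ be the set of vertices whose signatures differ from that of $v$ in at most $3\rho\Delta\lambda/32$ positions. Set $K_v=\widetilde K_v$ if $|\widetilde K_v|\le2\Delta$, and $K_v=\emptyset$ otherwise.

**Lemma 5.** With probability $1-O(n^{-8})$, every vertex satisfies $|D_v|\le\min\{3\Delta,\ 80(\zeta_v+1)\}$.

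*Proof.* Write $\mathrm{dist}(u,v)=|N(u)\triangle N(v)|$. If this distance is $x$, then $x\rho\le1/2$. A given signature bit of $u$ and $v$ differs with probability at most $x\rho$. By pairwise independence, it differs with probability at least $x\rho(1-x\rho)\ge x\rho/2$. This probability is therefore at most $\rho\Delta/16$ when $x\le\Delta/16$, and at least $\rho\Delta/8$ when $x\ge\Delta/4$. By Chernoff and union bounds, with probability $1-O(n^{-8})$, every $\widetilde K_v$ contains all vertices within distance $\Delta/16$ of $v$ and none at distance $\Delta/4$ or more. Assume this event.

The bound $|D_v|\le3\Delta$ is immediate, and it implies the other bound when $\deg v<\Delta/2$. Suppose $\deg v\ge\Delta/2$. For $w\in N(v)$, let $x_w=|N(v)\setminus N(w)|$. Then $|N(w)\setminus N(v)|\le x_w+\Delta-\deg v$ and $\sum_wx_w=\deg v+2\nu_v\Delta$. Consequently,
$$\sum_{w\in N(v)}\mathrm{dist}(w,v)\le2\sum_wx_w+\Delta(\Delta-\deg v)\le4\Delta(\zeta_v+1).\tag{1}$$

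Each vertex of $N(v)\setminus\widetilde K_v$ contributes more than $\Delta/16$ to this sum, so there are at most $64(\zeta_v+1)$ of them. Each vertex of $\widetilde K_v\setminus N(v)$ has more than $\Delta/4$ neighbors in $N(v)$. The sum in (1) bounds the number of edges leaving $N(v)$, so there are at most $16(\zeta_v+1)$ such vertices. Finally, if $|\widetilde K_v|>2\Delta$, replacing $\widetilde K_v$ by the empty set only decreases its difference from $N(v)$. ∎

## 4 Randomized Lower Bound

This section proves the second part of Theorem 2. We assume $\log^2n\le\Delta\le n/\log^7n$ throughout.

### 4.1 The Hard Distribution

Set
$$k=\lceil0.95\Delta\rceil,\qquad m=\lfloor n/(2k)\rfloor,\qquad N=km.$$
Then $k\le\Delta$, $q\le1.06k$, $N=\Theta(n)$, and $m=\Theta(n/\Delta)=\Omega(\log^7n)$. Fix two disjoint *sides* of $N$ vertices each. All other vertices remain isolated.

Alice's graph $A$ partitions each side, independently and uniformly at random, into $m$ cliques of size $k$. We call this distribution the *prior*. Bob's graph $B$ is independent of $A$ and contains each pair between the two sides independently with probability $\Delta/(40N)$. The graphs are edge-disjoint. With probability $1-o(1)$, all degrees in $B$ are at most $\Delta/20$, and then $A\cup B$ has maximum degree at most $\Delta$.

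We will consider tuples $(A_1,\dots,A_R)$ of inputs for Alice, with
$$\theta=\lceil\log^3n\rceil,\qquad R=\theta\lceil\log^2n\rceil,\qquad\phi=\lfloor N/6000\rfloor.$$
A set $J\subseteq[R]$ is *large* if $|J|\ge R/2$. We write $A_J=\bigcup_{j\in J}A_j$.

**Definition 6.** A tuple $(A_1,\dots,A_R)$ is *concentrated* if there are a large set $J$ and a graph $H$ inside one side, with at most $\theta N$ edges, such that $A_j\cap H$ contains a forest with $\phi$ edges for every $j\in J$.

### 4.2 Short Messages Do Not Concentrate Alice's Input

**Lemma 7.** Let $M=M(A)$ be a message of $S\le(\phi\log m)/16$ bits. Draw $M$, and then draw $A_1,\dots,A_R$ independently from the prior conditioned on $M$. The resulting tuple is concentrated with probability at most $1/16+o(1)$.

*Proof.* First consider independent samples from the prior. Fix a forest with $\phi$ edges inside one side. Assign its at most $2\phi$ non-isolated vertices to random positions in the cliques, parents before children. Each of the $\phi$ children lands in its parent's clique with conditional probability at most $(k-1)/(N-2\phi)\le2/m$.

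For a fixed $H$, the probability that $A\cap H$ contains a forest with $\phi$ edges is therefore at most
$$\binom{\theta N}{\phi}\left(\frac2m\right)^{\phi}\le\left(\frac{O(\theta)}{m}\right)^{\phi}\le m^{-\phi/2},$$
since $\theta^2=o(m)$. There are at most $2^R$ choices of $J$ and $2n^{2\theta N}$ choices of $H$. Since $R\ge\theta\log^2n$, a tuple from the prior is concentrated with probability at most
$$2^{R+1}\,n^{2\theta N}\,m^{-\phi R/4}\le m^{-\phi R/8}.$$

The messages of probability less than $2^{-S-4}$ have total probability at most $1/16$. Conditioning all $R$ samples on any other message multiplies probabilities by at most $2^{(S+4)R}$. The lemma follows because $2^{(S+4)R}m^{-\phi R/8}\le16^Rm^{-\phi R/16}=o(1)$. ∎

### 4.3 Containers for the Color Classes

The second half of the next proof is the Kleitman–Winston argument [12].

**Lemma 8.** Suppose $(A_1,\dots,A_R)$ is not concentrated. Fix a large set $J$ and a side. There are a subset $W$ of that side, with $|W|\ge0.99N$, and a family $\mathcal C$ of subsets of $W$ such that:

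1. $|\mathcal C|\le\exp(O(m/\log n))$;
2. every member of $\mathcal C$ has size at most $1.03m$;
3. every independent set of $A_J[W]$ is contained in a member of $\mathcal C$.

*Proof.* Let $\mu=\lceil1.02m\rceil$. Call a $\mu$-subset of the side *thin* if it spans at most $\theta\mu$ edges of $A_J$. Take a maximal family of disjoint thin sets. Let $X$ be their union, and let $H$ consist of the edges of $A_J$ that lie inside one of them. Then $H$ has at most $\theta N$ edges.

A $\mu$-set meets at most $m$ cliques of $A_j$, so it spans a forest of $A_j$ with at least $\mu-m\ge\mu/51$ edges. Thus $A_j\cap H$ contains a forest with at least $|X|/51$ edges for every $j\in J$. As the tuple is not concentrated, $|X|<N/100$.

Let $W$ be the side with $X$ removed. No subset of $W$ is thin. Averaging over $\mu$-subsets shows that, for every $Y\subseteq W$ with $|Y|\ge\mu$, the graph $A_J[Y]$ has a vertex of degree at least $\theta|Y|/\mu$.

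Given an independent set $I\subseteq W$, start with $Y=W$ and $Z=\emptyset$. While $|Y|\ge\mu$, take the first vertex $y$ of maximum degree in $A_J[Y]$. If $y\notin I$, remove $y$ from $Y$. If $y\in I$, add $y$ to $Z$ and remove $y$ and its neighbors from $Y$.

Throughout, $I\subseteq Z\cup Y$. Each addition to $Z$ multiplies $|Y|$ by at most $1-\theta/\mu$, so
$$|Z|\le1+(\mu/\theta)\ln n=O(m/\log^2n).$$
The final set $Z\cup Y$ therefore has size at most $1.03m$. It is determined by $Z$, because running the process on $Z$ in place of $I$ makes the same decisions. Let $\mathcal C$ be the family of all final sets $Z\cup Y$. Counting the choices of $Z$ gives the first item. ∎

**Lemma 9.** Fix a tuple that is not concentrated. With probability $1-o(1)$ over $B$, there is no large $J$ for which $A_J\cup B$ is $q$-colorable.

*Proof.* Fix a large $J$ and apply Lemma 8 to both sides. A proper $q$-coloring of $A_J$ gives, on each side, a container for each color class restricted to $W$. The containers on a side cover $W$. The number of possible systems of $2q$ containers is $\exp(O(qm/\log n))=\exp(o(N))$.

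Fix a system that covers $W$ on both sides, and put $w=1.03m$. On each side the container sizes sum to at most $qw\le1.1N$. Hence at least $2(0.99N)-1.1N=0.88N$ vertices of that side lie in exactly one container. Any coloring that fits the system gives such a vertex the color of its container.

Let $x_c,y_c\le w$ count the vertices on the two sides that are forced in this way to have color $c$. From $(w-x_c)(w-y_c)\ge0$ we obtain
$$\sum_cx_cy_c\ge w\sum_c(x_c+y_c-w)\ge w(1.76N-1.1N)\ge\frac{mN}2.$$
So the system determines at least $mN/2$ pairs between the sides that must be monochromatic. The probability that $B$ avoids all of them is at most
$$\exp\left(-\frac{\Delta}{40N}\cdot\frac{mN}2\right)\le\exp(-N/80).$$
A union bound over the systems and the at most $2^R=\exp(o(N))$ choices of $J$ finishes the proof. ∎

**Theorem 10.** For $\log^2n\le\Delta\le n/\log^7n$, every one-way protocol for $(\Delta+1)$-coloring with error at most $1/3$ sends $\Omega(n\log(n/\Delta))$ bits.

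*Proof.* Fix the shared random bits so that Bob outputs a proper $q$-coloring of $A\cup B$ with probability at least $0.65$ under the hard distribution. Suppose the message has at most $(\phi\log m)/16$ bits.

Draw $M,A_1,\dots,A_R$ as in Lemma 7, and draw $B$ independently. Let $J$ be the set of indices $j$ for which Bob's output on $(M,B)$ is a proper $q$-coloring of $A_j\cup B$. Each pair $(A_j,B)$ has the hard distribution, so $\mathbb E|J|\ge0.65R$. Hence $J$ is large with probability at least $0.3$.

On that event, $A_J\cup B$ is $q$-colorable for a large $J$. By Lemmas 7 and 9, this has probability at most $1/16+o(1)$, a contradiction. The message therefore has more than $(\phi\log m)/16=\Omega(n\log(n/\Delta))$ bits. ∎

## References

[1] N. Alon and S. Assadi. Palette sparsification beyond $(\Delta+1)$ vertex coloring. APPROX/RANDOM 2020.

[2] S. Assadi, A. Chen, and G. Sun. Deterministic graph coloring in the streaming model. STOC 2022.

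[3] S. Assadi, Y. Chen, and S. Khanna. Sublinear algorithms for $(\Delta+1)$ vertex coloring. SODA 2019.

[4] S. Assadi, P. Kumar, and P. Mittal. Brooks' theorem in graph streams: a single-pass semi-streaming algorithm for $\Delta$-coloring. TheoretiCS, 2023.

[5] S. Assadi and H. Yazdanyar. Simple sublinear algorithms for $(\Delta+1)$ vertex coloring via asymmetric palette sparsification. TheoretiCS, 2026.

[6] S. K. Bera, A. Chakrabarti, and P. Ghosh. Graph coloring via degeneracy in streaming and other space-conscious models. ICALP 2020.

[7] M. Elkin, S. Pettie, and H.-H. Su. $(2\Delta-1)$-edge-coloring is much easier than maximal matching in the distributed setting. SODA 2015.

[8] M. Flin and M. M. Halldórsson. Beyond Brooks: $(\Delta-1)$-coloring in semi-streaming. ICALP 2026.

[9] M. Flin and P. Mittal. $(\Delta+1)$ vertex coloring in $O(n)$ communication. arXiv:2404.19081.

[10] D. Hefetz and M. Krivelevich. Colouring graphs from random lists. arXiv:2402.09998.

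[11] J. Kahn and C. Kenney. Asymptotics for palette sparsification. arXiv:2306.00171.

[12] D. J. Kleitman and K. J. Winston. On the number of graphs without 4-cycles. Discrete Mathematics, 1982.

[13] E. Kushilevitz, R. Ostrovsky, and Y. Rabani. Efficient search for approximate nearest neighbor in high dimensional spaces. SIAM Journal on Computing, 2000.

[14] J. L. Massey. Shift-register synthesis and BCH decoding. IEEE Transactions on Information Theory, 1969.

[15] A. McGregor. Asymmetric palette sparsification, slightly simplified. arXiv:2608.12289.

[16] M. Molloy and B. Reed. Graph Colouring and the Probabilistic Method. Springer, 2002.

## A Proof of the randomized upper bound

We first analyze an *ideal run* of the coloring procedure. It is given all base edges, and a test $T$ of $v$ decodes exactly when $|D_v\cap U(T)|$ is at most its capacity. If step 2(b) fails, the affected vertices stay uncolored and the run continues.

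### A.1 Free colors

Let $\mathrm{rep}(v)$ be the number of colors given to at least two neighbors of $v$ in step 1. The next lemma is the slack argument of [7, 16], adapted to our restricted palette.

**Lemma 11.** With probability $1-O(n^{-9})$, every vertex satisfies $\mathrm{rep}(v)\ge(\nu_v-\lambda)/1800$.

*Proof.* Fix $v$ and write $\nu=\nu_v$. We may assume $\nu\ge\lambda$. For $u\in N(v)$, let $z_u\le\Delta$ count the non-adjacent pairs in $N(v)$ that contain $u$. Each vertex is active with probability at most $1/20$, so $\sum_{u\text{ active}}z_u/\Delta$ has mean at most $\nu/10$. Except with probability $n^{-10}$, this sum is at most $\nu/2$. In that case at least $\nu\Delta/2$ non-adjacent pairs have no active vertex.

Expose the sets $g^{-1}(c)$ for $c=1,\dots,\lfloor\Delta/2\rfloor$ in order. At step $c$, each unexposed vertex independently has seed $c$ with a common probability in $[1/(10\Delta),1/(9\Delta)]$.

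Suppose at least $\nu\Delta/2$ non-adjacent pairs in $N(v)$ are still unexposed. For such a pair $u,w$, consider the event that $u$ and $w$ are the only vertices of $N(v)\cup N(u)\cup N(w)$ with seed $c$. It has probability at least $(10\Delta)^{-2}\cdot\frac23$, and it makes $c$ count toward $\mathrm{rep}(v)$. These events are disjoint for different pairs, so $c$ counts with probability at least $\nu/(300\Delta)$.

Call a step successful if $c$ counts or if the supposition fails. The number of successful steps dominates a binomial variable with mean at least $\nu/900$. It is therefore at least $\nu/1800$, except with probability $e^{-\nu/7200}\le n^{-10}$. On the event of the first paragraph, the supposition never fails. A union bound over $v$ completes the proof. ∎

Let $\mathcal G$ be the event that the algorithm does not abort, the conclusions of Lemmas 5 and 11 hold, and the following hold for every $v$ and every $a\in[h]$:

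- **(G1)** $|N(v)\cap V_a|\le2\Delta_a$.
- **(G2)** At most $\Delta-\Delta_a/2$ neighbors of $v$ are active or lie in $V_1\cup\dots\cup V_a$.
- **(G3)** $|D_v\cap V_a|\le2^{1-a}|D_v|+\lambda$, and $|D_v\cap V_{h+1}|\le2^{1-h}|D_v|+\lambda$.

Each of these follows from a Chernoff bound, using $\Delta_a\ge1000\lambda$. For (G2), each neighbor is independently inactive and in a later layer with probability at least $0.95\cdot2^{-a}$. So $\Delta$ minus the quantity in (G2) dominates a binomial variable with mean $0.95\Delta_a$. For (G3), the sets $D_v$ are independent of the layers. Thus $\Pr[\mathcal G]=1-O(n^{-7})$.

The event $\mathcal G$ depends only on the layers, seeds, and signature samples. Fix an outcome of these in $\mathcal G$. The tests and backup lists remain independent, with their original distributions.

A color is *free* for $v\in V_a$ if it lies in $Q_a$ and no neighbor has it when $v$ is processed.

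**Lemma 12.** Whatever the earlier steps of the ideal run have done, $v\in V_a$ has at least $f_v$ free colors, where
$$f_v=\frac{\zeta_v+\Delta_a}{1800}\quad\text{if }a\le h,\qquad f_v=\max\left\{1,\frac{\zeta_v-\lambda}{1800}\right\}\quad\text{if }a=h+1.$$

*Proof.* Let $a\le h$, and let $\Delta-y$ be the number of colored neighbors when $v$ is processed. By (G2), $y\ge\max\{\Delta-\deg v,\ \Delta_a/2\}$. These neighbors use at most $\Delta-y-\mathrm{rep}(v)$ distinct colors, and $|Q_a|\ge q-\Delta_a/4$. The number of free colors is thus at least
$$y-\frac{\Delta_a}4+\mathrm{rep}(v)\ \ge\ \frac y2+\mathrm{rep}(v)\ \ge\ \frac{\Delta-\deg v}4+\frac{\Delta_a}8+\frac{\nu_v-\lambda}{1800}\ \ge\ f_v.$$
For $a=h+1$, the number of free colors is at least $1+\Delta-\deg v+\mathrm{rep}(v)\ge f_v$. ∎

### A.2 Progress of the tests

The *past* of $v$ consists of the tests of the preceding vertices and the backup lists of the earlier layers. It determines the coloring when $v$ is processed, and all the sets $P_v(u)$.

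**Lemma 13.** Conditioned on any past, a vertex $v\in V_a$ is deferred with probability at most $2^{-r}$ if $a\le h$, and at most $2^{-\lambda}$ if $a=h+1$.

*Proof.* In the low regime, a vertex of the last layer is never deferred. Its test has capacity $3\Delta\ge|D_v|$ and contains all colors.

In the other cases, write $f=f_v$ and let $s$ be the power of two with $4p/f\le s<8p/f$. The vertex has tests at this scale. Indeed, $s<8p$, and for $a\le h$ we have
$$s<8\cdot4\Delta\cdot1800/\Delta_a<2^{a+16}.$$
The tests at scale $s$ are independent, so it suffices to show that one such test $T$ succeeds with probability at least $1/2$.

*The test contains a free color.* This is certain if $s\ge p$. Otherwise the $s$ values $x+iy$ are uniform and pairwise independent. The number of free colors among them has mean at least $sf/p\ge4$ and variance at most its mean. By Chebyshev's inequality, it is zero with probability at most $1/4$.

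*The test decodes.* Each color lies in $T$ with probability at most $s/p\le8/f$. Hence
$$\mathbb E\,|D_v\cap U(T)|\le\sum_{u\in D_v}\min\{1,\ 8|P_v(u)|/f\}.$$
If $u$ lies in a later layer than $v$, then $|P_v(u)|=1$. If $u\in V_b$ with $b\le h$, then $|P_v(u)|=O(r2^b+\ell)=O(\ell2^b)$.

Suppose $a\le h$. Lemmas 5 and 12 give $|D_v|=O(f)$ and $f=\Omega(\Delta/2^a)$. By (G3), the expectation is at most
$$\frac{8|D_v|}f+\sum_{b\le a}\left(2^{1-b}|D_v|+\lambda\right)\min\left\{1,\frac{O(\ell2^b)}f\right\}\ \le\ O(a\ell)+a\lambda\min\left\{1,\frac{O(\ell4^a)}\Delta\right\}.$$
In the low regime the last term is at most $a\ell$, since $\lambda\le\ell$. In the high regime, use $\min\{1,z\}\le z^{1/4}$ and $\lambda(\ell/\Delta)^{1/4}\le1$ to bound it by $O(a2^{a/2})$. In both regimes the expectation is $O(a2^{a/2}\ell)$.

Suppose $a=h+1$ in the high regime. Now $|D_v|=O(\lambda f)$, so the same calculation shows that the first $h$ layers contribute $O(\lambda h\ell)=O(\log^3n)$. By (G3), the last layer contributes at most $2^{1-h}\cdot3\Delta+\lambda=O(\Lambda)$. Since $\Lambda\ge\log^8n$, the expectation is $O(\Lambda)$.

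For a large enough $C$, the expectation is at most $\kappa_a/4$ in every case. By Markov's inequality, $T$ fails to decode with probability at most $1/4$. ∎

### A.3 The deferred vertices

The high-regime case below adapts the argument of Hefetz and Krivelevich [10] to lists of growing length with one color from each column.

**Lemma 14.** For each $a\in[h]$, with probability $1-O(n^{-3})$, the deferred vertices of $V_a$ can be properly colored from their backup lists in polynomial time, using only the base edges.

*Proof.* Let $F$ be the graph induced by these vertices. By Lemma 13 and (G1), the number of deferred neighbors in $V_a$ of any fixed vertex is dominated by a binomial variable with mean $2^{1-r}\Delta_a$. Except with probability $n^{-9}$, the maximum degree of $F$ is therefore at most
$$d=2^{2-r}\Delta_a+\lambda.$$
The graph $F$ is independent of the backup lists of $V_a$. Fix such an $F$, and write $\beta=\beta_a$.

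*Low regime.* For each vertex, the expected number of $F$-neighbors with the same row is at most
$$d/\beta\le16\ell\,(2^{-10}+1/1000)\le\ell/30.$$
Except with probability $n^{-9}$, every vertex has fewer than $\ell/15+\lambda<\ell$ such neighbors. Greedy coloring within each row then succeeds.

*High regime.* Set $s_0=\lceil5\log n\rceil+1$. Our parameters satisfy
$$8d\ell\le\beta,\qquad\beta\ge\Delta^{1/4}\ge(s_0^2\ell)^2.\tag{2}$$
For the first inequality, note that $d\le\Delta_a/(1024\ell^2)+\lambda\le\Delta_a/(128\ell^2)$. The others follow from $\Delta_a\ge\Delta^{1/3}$, $\Delta\ge\log^{24}n$, and $\ell=O(\sqrt{\log n})$.

A *clash* is a pair $(uv,i)$ such that $uv\in E(F)$ and $u,v$ chose the same color in column $i$. A prescribed set of $j$ such pairs that is acyclic within each column consists entirely of clashes with probability $\beta^{-j}$.

Repeatedly find a vertex that has no clash with a remaining vertex in some column. Give it its color from that column and remove it. When this is no longer possible, consider the components of the remaining vertices under the clash edges. If each has at most $\ell$ vertices, color the vertices of each component from distinct columns. The result is a proper coloring of $F$. It remains to exclude larger components.

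The graph $F$ has at most $n(4d)^{s-1}$ subtrees with $s$ vertices. By (2), the expected number of such trees with every edge labeled by a clash is at most
$$n(4d\ell/\beta)^{s-1}\le n2^{-(s-1)}.$$
Taking $s=s_0$ shows that all components have fewer than $s_0$ vertices, except with probability $n^{-4}$.

Suppose a remaining component has $s$ vertices, where $\ell<s<s_0$. Choose a spanning tree of clashes. In each column, every vertex of the component has a clash inside the component. The tree's clashes in that column therefore extend to a forest with at least $s/2$ clashes. Over all columns, this adds at least $\ell s/2-s\ge\ell^2/4$ clashes to the tree.

Keep $j=\lceil\ell^2/4\rceil$ of the added clashes. Each can be specified in at most $s_0^2\ell$ ways. By (2), the probability that any such configuration occurs is at most
$$\sum_{s\ge1}n2^{-(s-1)}\left(\frac{s_0^2\ell}\beta\right)^{j}\le2n\beta^{-j/2}\le2n\Delta^{-\ell^2/32}\le2n^{-4},$$
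where the last step uses $\ell^2\ge169\log n/\log\Delta$. ∎

### A.4 Correctness and space

*Proof of Theorem 4.*

**Correctness.** By Lemmas 13 and 14 and the bound on $\Pr[\mathcal G]$, the ideal run colors every vertex with probability $1-O(n^{-2})$. Its coloring is proper, as observed in Section 3.1.

We next bound the number of base edges. Fix layers satisfying (G1), and leave the seeds and backup lists random. Introduce an indicator for each edge having equal seeds. For each edge inside a layer $a\le h$, also introduce an indicator for equal rows in the low regime, or one indicator for each column in the high regime. The sum of all these indicators bounds the number of base edges.

The indicators are pairwise independent, and $V_a$ spans at most $|V_a|\Delta_a$ edges. The sum therefore has mean at most $n/20+16n\ell$ in the low regime, and at most $n/20+16n\ell^2$ in the high regime. Both are $O(nt)$. By Chebyshev's inequality, the sum exceeds $Cnt$ with probability $O(1/n)$.

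Every vector passed to a decoder is determined by $G$ and by random choices other than those of Fact 3. There are $O(n\log^2n)$ sketches, so all decoders behave as stated except with probability $O(n^{-8})$. The actual run thus agrees with the ideal run with probability $1-O(1/n)$.

**Space.** Unless the algorithm aborts before the stream, $|V_a|\le2^{1-a}n$ for $a\le h$, and $|V_{h+1}|\le4\Lambda n/\Delta$. The following bounds are in words.

- The tests of the first $h$ layers, including their random descriptions, take
$$\sum_{a\le h}2^{1-a}n\cdot(a+17)\,r\cdot O(a2^{a/2}\ell)=O(nr\ell)=O(nt).$$
- The tests of the last layer take $(4\Lambda n/\Delta)\cdot O(\Delta)=O(n\log n)$ in the low regime. In the high regime they take $(4\Lambda n/\Delta)\cdot O(\Lambda\log^2n)=O(n)$.
- The base-edge sketch takes $O(nt)$, and the backup lists take $O(n\ell)=O(nt)$.
- The layers, seeds, signatures, signature samples, and output coloring take $O(n)$.

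After the stream, we hold the base edges, one reference set, and one decoded test at a time. This also takes $O(nt)$ words. Every update and every step of the coloring procedure runs in polynomial time. ∎
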